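\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Self-extensions of modules of finite projective dimension]{Gaps in the self-extensions of modules of finite projective dimension over complete intersections}
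\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jorgensen asked whether a module $M$ of finite projective dimension over a complete intersection $R$ must satisfy $\pd_R(M)<n$ once $\Ext^n_R(M,M)=0$. This is known for $n=2$, and for all $n$ over regular rings and unramified hypersurfaces. We show that the answer is negative for every $n\geq 3$, over complete intersections of codimension seven containing any given field.

In characteristic zero there are also counterexamples over factorial isolated complete intersection singularities. These modules are free on the punctured spectrum, and arbitrarily many of their self-extension modules can vanish below the projective dimension.
\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and all modules are finitely generated. The letter $R$ is reserved for a local ring, with maximal ideal $\fm$.

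If a nonzero $R$-module $M$ has finite projective dimension $p$, then $\Ext^p_R(M,M)\neq 0$ by Nakayama's lemma. Jothilingam \cite{Jot} proved that, over a regular local ring, none of the earlier self-extension modules can vanish either. Over a complete intersection, Avramov and Buchweitz \cite[4.2]{AB} proved that the vanishing of $\Ext^n_R(M,M)$ for a single even $n>0$ forces $\pd_R(M)<\infty$. Jorgensen \cite{Jor} obtained the sharp bound when $n=2$, and asked the following.

\begin{ques}[Jorgensen {\cite[Question 1.7]{Jor}}]\label{q}
Let $R$ be a complete intersection of positive codimension, let $M$ be an $R$-module with $\pd_R(M)<\infty$, and let $n\geq 1$. If $\Ext^n_R(M,M)=0$, must $\pd_R(M)<n$?
\end{ques}

Jothilingam's argument applies to every Tor-rigid module, so it can be combined with the rigidity theorems of Auslander \cite{Aus} and Lichtenbaum \cite{Lic}; see also Dao \cite{Dao}. The main known cases are therefore the following.

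\begin{thm}[\cite{Jor, Jot, Lic}]\label{known}
Let $R$ be a complete intersection and let $M$ be an $R$-module such that $\pd_R(M)<\infty$ and $\Ext^n_R(M,M)=0$ for some $n\geq1$. Then $\pd_R(M)<n$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $R$ is regular, or $R$ is a hypersurface in an equicharacteristic or unramified regular local ring.
\item $n=2$. \qed
\end{enumerate}
\end{thm}

Holanda and Miranda-Neto \cite{HM} recently gave affirmative answers under additional hypotheses, using generalized local cohomology; see also Asgharzadeh and Mahdavi \cite{AM}. We show that the answer is negative in general, and that Theorem \ref{known}(ii) extends to no higher degree.

\begin{thm}\label{introA}
Let $k$ be a field and let $n\geq 3$. There exist a complete intersection local ring $R$ of codimension $7$, essentially of finite type over $k$, and an $R$-module $M$ such that
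\[
\Ext^n_R(M,M)=0 \qquad\text{and}\qquad \pd_R(M)=n+1.
\]
\end{thm}

We prove a more general statement, Theorem \ref{main}, in which $\pd_R(M)-n$ is any prescribed positive integer. If the codimension is allowed to grow, then the ring can be chosen with an isolated singularity, and many gaps can occur at once.

\begin{thm}\label{introB}
Let $k$ be a field of characteristic zero and let $d\geq 4$. There is a factorial complete intersection local domain $R$ of dimension $d$, essentially of finite type over $k$ and with an isolated singularity, that has the following property.

Let $4\leq p\leq d$, and let $\Sigma$ be a nonempty set of integers in the interval $[\frac p2+1,\,p-1]$, no two of which are consecutive. Then there is an $R$-module $M$, free on the punctured spectrum of $R$, such that $\pd_R(M)=p$ and $\Ext^n_R(M,M)=0$ for all $n\in\Sigma$.
\end{thm}

One step of our construction has a parallel in the work of Celikbas, Kobayashi, Laverty and Matsui \cite{CKLM} on the depth formula. They study a module $X$ through exact sequences $0\to X^{\oplus a}\to K\to \Omega^i_RX^{\oplus b}\to 0$, which go back to Bergh \cite{Be} and to Araya and Celikbas \cite{AC}. The module $K$ can have a simpler resolution than $X$ and still retain its extremal invariants, namely the depth and the last nonvanishing Tor \cite[2.14]{CKLM}.

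We also replace a syzygy by an extension of it, but we use the extension to delete one homology module rather than an infinite tail. We start from the resolution of an Artinian Gorenstein quotient $S$ of $R$, splice in an extension of $\Omega^{n-1}_RS$, and dualize. The beginning of the resolution is untouched, and it determines the depth and the projective dimension of the resulting module $M$. It also identifies $\Ext^n_R(M,M)$ with a module $\Tor^R_i(S,M)$, in which $M$ occurs only once, and the extension is chosen to annihilate this Tor module.

The extensions come from one auxiliary module $H$ that maps onto $S$ and satisfies $\Tor_1^R(S,H)=0$. We construct $H$ first, and then choose the equations of $R$ so that $H$ is an $R$-module.

Section 2 states the preliminary results and introduces the rings. Theorem \ref{introA} is proved in Section 3. Section 4 contains the proof of Theorem \ref{introB} and some consequences. The proofs of the preliminary results, including the construction of $H$, are in Section 5.

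\section{Definitions and preliminary results}

We write $(-)^*=\Hom_R(-,R)$, and we index complexes homologically. By a \emph{free complex} we mean a complex $G$ of finitely generated free modules with $G_i=0$ for $i<0$.

\begin{chunk}(Grade \cite[\S1.2]{BH})\label{grade}
The grade of an $R$-module $L$ is $\grade_R(L)=\inf\{i:\Ext^i_R(L,R)\neq0\}$. If $\Supp_R(L)\subseteq\Supp_R(L')$, then $\grade_R(L)\geq\grade_R(L')$. A nonzero module of finite length has grade $\depth(R)$. If $R$ is Cohen--Macaulay and $L\neq0$, then $\grade_R(L)=\dim(R)-\dim_R(L)$.
\end{chunk}

The next three statements are proved in Section 5. The first is a version for complexes of the transpose of a syzygy, due to Auslander and Bridger \cite{AuBr}.

\begin{chunk}\label{dual}
Let $G$ be a free complex over $R$ with $\rH_0(G)\neq0$, and let $p\geq1$. Assume $\grade_R\big(\rH_i(G)\big)\geq p-i$ for $0\leq i<p$, and set $M=\coker(G_{p-1}^*\to G_p^*)$. Then the following hold:
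\begin{enumerate}[\rm(i)]
\item The sequence $0\to G_0^*\to\cdots\to G_p^*\to M\to0$ is exact, and $\pd_R(M)=p$.
\item If $\fp$ is a prime ideal such that $G_\fp$ is exact, then $M_\fp$ is free.
\item For each $R$-module $X$ and each $n$ with $0<n<p$, there are isomorphisms
\[
\Ext^n_R(M,X)\cong\rH_{p-n}(G\otimes_RX)\quad\text{and}\quad
\Tor^R_{p-n}(M,X)\cong\rH^n\big(\Hom_R(G,X)\big).
\]
\end{enumerate}
\end{chunk}

For the rest of this section we fix a field $k$ and an integer $c\geq 3$, and we set
\[
Q=k[y_1,\dots,y_c],\qquad \fn=(y_1,\dots,y_c)Q,\qquad P=Q[u_1,\dots,u_{c+1}].
\]

\begin{chunk}(Band matrices)\label{band}
For $a,s\geq1$, let $T(a,s)\colon Q^{a+c-1}\to Q^a$ be the matrix whose $(i,l)$ entry is $y_{l-i+1}^s$ if $1\leq l-i+1\leq c$, and is zero otherwise. These classical matrices have the following properties:
\begin{enumerate}[\rm(i)]
\item The cokernel of $T(a,s)$ is annihilated by a power of $\fn$.
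\item Given quadratic forms $q,q'\in Q$, possibly zero, there are linear forms $v_1,\dots,v_{c+1}\in Q$ such that $\sum_{j=1}^cy_jv_j=q$ and $\sum_{j=1}^cy_jv_{j+1}=q'$.
\end{enumerate}
\end{chunk}

Now set
\[
z_1=\sum_{j=1}^cu_jy_j,\qquad z_2=\sum_{j=1}^cu_{j+1}y_j,\qquad S=P/(y_1,\dots,y_c,u_1^2,\dots,u_{c+1}^2).
\]
The ring $S$ is an Artinian complete intersection, so it is self-injective.

\begin{chunk}\label{H}
There is a $P$-module $H$ of finite length with the following properties:
\begin{enumerate}[\rm(i)]
\item $H$ is annihilated by $u_1^2,\dots,u_{c+1}^2$, by $z_1$ and $z_2$, and by a power of $\fn$.
\item There is a surjective $P$-linear map $H\to S$.
\item If $h_1,\dots,h_c\in H$ and $\sum_jy_jh_j=0$, then there are $\alpha,\beta\in H$ and an alternating matrix $(h_{jl})$ with entries in $H$ such that
\[
h_j=u_j\alpha+u_{j+1}\beta+\sum_{l=1}^cy_lh_{jl}\qquad\text{for } j=1,\dots,c.
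\]
\end{enumerate}
\end{chunk}

Fix such a module $H$, and an integer $e\geq2$ with $\fn^{e-1}H=0$. Given a $(c+3)\times c$ matrix $\lambda=(\lambda_{aj})$ over $k$, define
\[
g_a=u_a^2+\sum_{j=1}^c\lambda_{aj}y_j^e\quad(1\leq a\leq c+1),\qquad
g_{c+1+i}=z_i+\sum_{j=1}^c\lambda_{c+1+i,j}\,y_j^e\quad(i=1,2).
\]
Let $R_\lambda$ be the localization of $P/(g_1,\dots,g_{c+3})$ at the ideal generated by all the variables.

\begin{prop}\label{rings}
With this notation, the following hold:
\begin{enumerate}[\rm(i)]
\item For every $\lambda$, we have $R_\lambda/\fn R_\lambda=S$, the module $H$ is an $R_\lambda$-module, and $\Tor_1^{R_\lambda}(S,H)=0$.
\item For some $\lambda$, the ring $R_\lambda$ is a complete intersection of dimension $c-2$ and codimension $c+3$.
\item If $k$ has characteristic zero, then $\lambda$ can be chosen in \emph{(ii)} so that $R_\lambda$ has an isolated singularity.
\end{enumerate}
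\end{prop}

\begin{proof}
(i) The first claim is clear, and the second follows from \ref{H}(i) and the choice of $e$. Set $I=\fn R_\lambda$. We must show that the multiplication map $I\otimes_{R_\lambda}H\to H$ is injective. An element of its kernel has the form $\sum_jy_j\otimes h_j$ with $\sum_jy_jh_j=0$. Write the $h_j$ as in \ref{H}(iii). Since $y_j^{e-1}H=0$, we have
\[
\sum_jy_j\otimes u_j\alpha=\sum_jy_j\otimes\big(u_j+\lambda_{c+2,j}\,y_j^{e-1}\big)\alpha=g_{c+2}\otimes\alpha=0.
\]
In the same way $\sum_jy_j\otimes u_{j+1}\beta=g_{c+3}\otimes\beta=0$. Finally, $\sum_{j,l}y_j\otimes y_lh_{jl}=\sum_{j,l}y_jy_l\otimes h_{jl}=0$ because the matrix $(h_{jl})$ is alternating. Hence $\sum_jy_j\otimes h_j=0$.

(ii) Choose $\lambda$ so that the equations are $u_1^2,\dots,u_{c+1}^2$, $z_1+y_1^e$ and $z_2+y_2^e$. These $c+3$ elements lie in the square of the maximal ideal. The radical of the ideal they generate is $(u_1,\dots,u_{c+1},y_1,y_2)$, which has height $c+3$. As $\dim(P)=2c+1$, the claim follows.

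(iii) Work over an algebraic closure of $k$, and consider the scheme $Y$ of triples $(u,y,\lambda)$ with $y\neq0$ defined by $g_1=\dots=g_{c+3}=0$. Where $y_j\neq0$, these equations express the $j$th column of $\lambda$ in terms of the remaining coordinates. So $Y$ is a smooth variety of dimension $(c-2)+c(c+3)$. By generic smoothness \cite[III.10.7]{Har}, there is a dense open set of matrices $\lambda$ over which each fiber of $Y$ is empty or smooth of pure dimension $c-2$. As $k$ is infinite, this set contains a matrix $\lambda$ over $k$.

For this $\lambda$, the origin is the only zero of $g_1,\dots,g_{c+3}$ with $y=0$. Every component of their zero locus has dimension at least $c-2\geq1$ by Krull's theorem, and so contains points with $y\neq0$. Hence $\dim(R_\lambda)=c-2$, and $R_\lambda$ is regular on its punctured spectrum.
\end{proof}

\section{Main result}

The first three results of this section hold over any local ring. We begin with extensions that resemble the reducing sequences of \cite{CKLM}.

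\begin{lem}\label{ext}
Let $S=R/I$ for a proper ideal $I$, and let $H$ be an $R$-module such that $\Tor_1^R(S,H)=0$ and there is a surjection $\pi\colon H\to S$. Then, for every $R$-module $V$, there is an exact sequence
\[
0\to L\to N\to V\to0
\]
in which $\Tor_1^R(S,N)=0$ and $L$ is a quotient of a finite direct sum of copies of $H$.
\end{lem}

\begin{proof}
Choose $h\in H$ with $\pi(h)=1$, and a free presentation $F_1\xrightarrow{\partial}F_0\to V\to0$. Set $E=F_0\oplus(H\otimes_RF_1)$ and define
\[
\iota\colon F_1\to E,\qquad \iota(x)=(\partial x,\;h\otimes x).
\]
Let $K=\im(\iota)$ and $N=E/K$, and let $L$ be the image of $H\otimes_RF_1$ in $N$. Then $N/L\cong F_0/\partial F_1\cong V$.

The map $S\otimes_R\iota$ is injective, since $\pi$ induces a left inverse of it. It factors as
\[
S\otimes_RF_1\to S\otimes_RK\to S\otimes_RE,
\]
where the first map is surjective. So the second map is injective. The long exact sequence of Tor for $0\to K\to E\to N\to0$ now shows that $\Tor_1^R(S,N)$ is a quotient of $\Tor_1^R(S,E)$, which is zero.
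\end{proof}

\begin{lem}\label{splice}
Let $S$ and $H$ be as in Lemma \ref{ext}, let $G$ be a free complex over $R$, and let $n\geq2$. Then there is a free complex $G'$ such that:
\begin{enumerate}[\rm(i)]
\item $\rH_i(G'\otimes_RX)=\rH_i(G\otimes_RX)$ for all $i\leq n-2$ and all $R$-modules $X$.
\item $\Supp_R\big(\rH_{n-1}(G')\big)\subseteq\Supp_R(H)$, and $\rH_i(G')=0$ for all $i\geq n$.
\item $\rH_n(G'\otimes_RS)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{ext} to $V=\im(G_{n-1}\to G_{n-2})$ to get $0\to L\to N\to V\to0$. Let $G'$ agree with $G$ in degrees at most $n-2$. In higher degrees let $\cdots\to G'_n\to G'_{n-1}$ be a free resolution of $N$, and join the two parts by the composite
\[
G'_{n-1}\to N\to V\subseteq G_{n-2}.
\]
This composite has image $V$, which gives (i). We have $\rH_{n-1}(G')\cong L$, and $G'$ is exact in higher degrees, which gives (ii). Finally, $\rH_n(G'\otimes_RS)\cong\Tor_1^R(N,S)=0$.
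\end{proof}

\begin{prop}\label{general}
Let $I$ be an $\fm$-primary ideal such that $S=R/I$ is Gorenstein. Let $H$ be an $R$-module that maps onto $S$ and satisfies $\Tor_1^R(S,H)=0$. Let $p\leq\depth(R)$, and let $\Sigma$ be a nonempty set of integers, no two of which are consecutive, such that
\[
\frac p2+1\leq n\leq p-1\qquad\text{and}\qquad\grade_R(H)\geq p-n+1\qquad\text{for all }n\in\Sigma.
\]
Then there is an $R$-module $M$ with $\pd_R(M)=p$ and $\Ext^n_R(M,M)=0$ for all $n\in\Sigma$. Moreover, $M_\fp$ is free for each prime ideal $\fp\notin\Supp_R(H)$.
\end{prop}

\begin{proof}
Let $n_1$ be the least element of $\Sigma$. The inequalities force $p\geq4$ and $n_1\geq3$. Start with a free resolution of $S$, and apply Lemma \ref{splice} to the elements of $\Sigma$ in increasing order. Call the resulting free complex $G$.

Successive elements of $\Sigma$ differ by at least two. So, by Lemma \ref{splice}(i), the steps that follow the one for $n$ do not change homology in degrees at most $n$, with any coefficients. Hence $G$ has the following properties:
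\begin{enumerate}[\rm(a)]
\item $\rH_i(G\otimes_RX)\cong\Tor_i^R(S,X)$ for all $i\leq n_1-2$ and all $R$-modules $X$. In particular $\rH_0(G)\cong S$.
\item If $i>0$, then $\rH_i(G)=0$ unless $i+1\in\Sigma$, and in that case $\Supp_R\big(\rH_i(G)\big)\subseteq\Supp_R(H)$.
\item $\rH_n(G\otimes_RS)=0$ for all $n\in\Sigma$.
\end{enumerate}

By \ref{grade}, we have $\grade_R\big(\rH_0(G)\big)=\depth(R)\geq p$, and
\[
\grade_R\big(\rH_{n-1}(G)\big)\geq\grade_R(H)\geq p-(n-1)\qquad\text{for all }n\in\Sigma.
\]
Thus \ref{dual} applies, and $M=\coker(G_{p-1}^*\to G_p^*)$ has projective dimension $p$. If $\fp\notin\Supp_R(H)$, then $\fp\neq\fm$. So $G_\fp$ is exact by (a) and (b), and $M_\fp$ is free by \ref{dual}(ii).

Now let $n\in\Sigma$. Since $p\leq2n_1-2$, we have
\begin{equation}\label{range}
p-n\leq p-n_1\leq n_1-2.
\end{equation}
This gives the following isomorphisms:
\begin{align*}
\Ext^n_R(M,M)&\cong\rH_{p-n}(G\otimes_RM)&&\text{by \ref{dual}(iii)}\\
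&\cong\Tor^R_{p-n}(S,M)&&\text{by (a) and (\ref{range})}\\
&\cong\rH^n\big(\Hom_R(G,S)\big)&&\text{by \ref{dual}(iii)}\\
&\cong\Hom_S\big(\rH_n(G\otimes_RS),S\big).
\end{align*}
The last one holds because $\Hom_R(G,S)\cong\Hom_S(G\otimes_RS,S)$ and $S$ is self-injective. By (c), we conclude that $\Ext^n_R(M,M)=0$.
\end{proof}

Theorem \ref{introA} is the case $r=1$ of the next result.

\begin{thm}\label{main}
Let $k$ be a field, and let $r\geq1$ and $n\geq r+2$ be integers. There exist a complete intersection local ring $R$ of dimension $n+r$ and codimension $r+6$, essentially of finite type over $k$, and an $R$-module $M$ such that
\[
\Ext^n_R(M,M)=0\qquad\text{and}\qquad\pd_R(M)=n+r.
\]
If $k$ has characteristic zero, then $R$ can be chosen to be a normal domain.
\end{thm}

\begin{proof}
Set $c=r+3$, and let $S$, $H$ and $A=R_\lambda$ be as in Proposition \ref{rings}(ii). Then $A$ is a complete intersection of dimension $r+1$ and codimension $r+6$. Let $R$ be the localization of $A[x_1,\dots,x_{n-1}]$ at the ideal generated by the maximal ideal of $A$ and the $x_i$. This is a complete intersection of dimension $n+r$ and codimension $r+6$, and
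\[
S=R/(y_1,\dots,y_c,x_1,\dots,x_{n-1}).
\]

Set $H'=H\otimes_AR$. By \ref{H}(ii), this module maps onto $S\otimes_AR$, and hence onto $S$. As $R$ is flat over $A$, Proposition \ref{rings}(i) gives
\[
\Tor_1^R(S,H')\cong\Tor_1^A(S,H)=0.
\]
Since $H$ is nonzero and has finite length, $\dim_R(H')=n-1$. Therefore $\grade_R(H')=r+1$.

Now set $p=n+r$ and $\Sigma=\{n\}$. The hypothesis $n\geq r+2$ says that $n\geq\frac p2+1$, and we have $\grade_R(H')=p-n+1$. So Proposition \ref{general}, applied with $H'$, yields the required module $M$.

In characteristic zero, choose $\lambda$ as in Proposition \ref{rings}(iii). Then $A$ is a Cohen--Macaulay isolated singularity of dimension at least two, so it is a normal domain by Serre's criterion. Hence $R$ is a normal domain too.
\end{proof}

The inequality (\ref{range}) confines the construction to degrees $n\geq3$, and the smallest codimension we obtain is seven. In view of Theorem \ref{known}, two special cases are left undecided.

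\begin{ques}
Does Question \ref{q} have an affirmative answer when $n=1$? Does it have an affirmative answer when the codimension of $R$ is between two and six?
\end{ques}

\section{Some corollaries and further results}

In the proof of Theorem \ref{main} we adjoined variables to a fixed ring, and this enlarges the singular locus. Applying Proposition \ref{general} to the rings $R_\lambda$ themselves gives isolated singularities.

\begin{proof}[Proof of Theorem \ref{introB}]
Set $c=d+2$, and let $R=R_\lambda$ be as in Proposition \ref{rings}(iii). Then $R$ is a complete intersection of dimension $d$ and codimension $d+5$ with an isolated singularity. As $d\geq4$, it is a factorial domain by Grothendieck's theorem that a complete intersection which is factorial in codimension at most three is factorial \cite[XI.3.14]{SGA2}.

The module $H$ of \ref{H} maps onto $S=R/\fn R$ and satisfies $\Tor_1^R(S,H)=0$. It has finite length, so $\Supp_R(H)=\{\fm\}$, and $\grade_R(H)=d\geq p-n+1$ for all $n\in\Sigma$. The theorem now follows from Proposition \ref{general}.
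\end{proof}

The number of gaps below the projective dimension is therefore unbounded.

\begin{cor}
For each $m\geq1$, there exist a factorial isolated complete intersection singularity $R$ of dimension $4m$ and an $R$-module $M$ such that $\pd_R(M)=4m$ and $\Ext^n_R(M,M)=0$ for every odd $n$ with $2m<n<4m$.
\end{cor}

\begin{proof}
Take $d=p=4m$ and $\Sigma=\{2m+1,2m+3,\dots,4m-1\}$ in Theorem \ref{introB}.
\end{proof}

We can also determine when the theorem of Avramov and Buchweitz \cite[4.2]{AB} admits the expected numerical bound.

\begin{cor}
For an even integer $n\geq2$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item Over every complete intersection $R$, each module $M$ with $\Ext^n_R(M,M)=0$ satisfies $\pd_R(M)<n$.
\item $n=2$.
\end{enumerate}
\end{cor}

\begin{proof}
If $n=2$, then (i) follows from \cite[4.2]{AB} and Theorem \ref{known}(ii). If $n\geq4$, then (i) fails by Theorem \ref{introA}.
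\end{proof}

\begin{rmk}
By Jothilingam's argument, a counterexample to Question \ref{q} cannot be Tor-rigid. For our modules this is visible in the proof of Proposition \ref{general}: we have $\Tor^R_{p-n}(S,M)=0$, whereas $\Tor^R_p(S,M)\cong\Hom_R(S,S)\neq0$. The first module of finite projective dimension that is not Tor-rigid was found by Heitmann \cite{Hei}, over a ring defined by a universal construction.

Failure of rigidity does not by itself say anything about self-extensions. For that we use the stronger conclusion of Lemma \ref{ext}, which applies to every module $V$, and in particular to the syzygies of $S$.
\end{rmk}

\section{Proofs of \ref{dual}, \ref{band}, and \ref{H}}

\begin{proof}[Proof of \ref{dual}]
There is a first quadrant spectral sequence
\[
\Ext^a_R\big(\rH_b(G),R\big)\Longrightarrow\rH^{a+b}(G^*).
\]
By hypothesis, the terms with $a+b<p$ are zero. So $\rH^i(G^*)=0$ for $i<p$, and the sequence in (i) is exact. Thus $M$ has a free resolution $F$ of length $p$ with $F_i=G_{p-i}^*$. Since $\Ext^p_R(M,R)\cong\rH_0(G)\neq0$, we get $\pd_R(M)=p$.

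If $G_\fp$ is exact, then it is split exact, because it is a bounded below complex of free modules. So its dual is split exact, and $M_\fp$ is a direct summand of $(G_p^*)_\fp$. This proves (ii).

Part (iii) follows from the natural isomorphisms $\Hom_R(F_i,X)\cong G_{p-i}\otimes_RX$ and $F_i\otimes_RX\cong\Hom_R(G_{p-i},X)$, which hold for $0\leq i\leq p$.
\end{proof}

\begin{proof}[Proof of \ref{band}]
(i) Let $\fp\neq\fn$ be a prime ideal of $Q$, and let $j$ be the least index with $y_j\notin\fp$. Modulo $\fp$, the columns $j,\dots,j+a-1$ of $T(a,s)$ form a triangular matrix with all diagonal entries equal to $y_j^s$. So the cokernel vanishes at $\fp$.

(ii) Set $y_0=y_{c+1}=0$. The cokernel of $T(2,1)$ has generators $\varepsilon_1,\varepsilon_2$ and relations $y_l\varepsilon_1=-y_{l-1}\varepsilon_2$ for $1\leq l\leq c+1$. For $1\leq i,j\leq c$, these give
\[
y_iy_j\varepsilon_1=-y_iy_{j-1}\varepsilon_2=y_{i+1}y_{j-1}\varepsilon_1.
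\]
Repeating this until one index is $0$ or $c+1$, we see that $y_iy_j\varepsilon_1=0$. Then also $y_iy_j\varepsilon_2=-y_{i+1}y_j\varepsilon_1=0$. Hence $(q,q')$ lies in the image of $T(2,1)$. This matrix has linear entries, so a preimage $(v_1,\dots,v_{c+1})$ can be chosen to consist of linear forms.
\end{proof}

To construct $H$ we use operators on a free $Q$-module that commute only modulo the relations they generate.

\begin{lem}\label{ops}
Let $\Phi$ be a free $Q$-module of finite rank, and let $U_1,\dots,U_{c+1}$ be $Q$-linear endomorphisms of $\Phi$. Set
\[
Z_1=\sum_{j=1}^cy_jU_j,\qquad Z_2=\sum_{j=1}^cy_jU_{j+1},\qquad\Psi=Z_1(\Phi)+Z_2(\Phi).
\]
Assume that $U_a^2$ and $U_aU_b-U_bU_a$ map $\Phi$ into $\Psi$ for all $a$ and $b$. Then $H=\Phi/\Psi$ is a $P$-module on which $u_a$ acts as $U_a$. It is annihilated by $u_1^2,\dots,u_{c+1}^2,z_1,z_2$, and it satisfies \emph{\ref{H}(iii)}.
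\end{lem}

\begin{proof}
The endomorphism $U_aZ_i-Z_iU_a$ is a $Q$-linear combination of commutators of the $U_b$, so it maps $\Phi$ into $\Psi$. It follows that $U_a(\Psi)\subseteq\Psi$. The induced endomorphisms of $H$ commute and have square zero, and $Z_1$ and $Z_2$ induce zero on $H$. This proves all claims but the last.

Suppose $\sum_jy_jh_j=0$ in $H$, and lift $h_j$ to $\varphi_j\in\Phi$. Then $\sum_jy_j\varphi_j=Z_1(\alpha)+Z_2(\beta)$ for some $\alpha,\beta\in\Phi$, that is,
\[
\sum_{j=1}^cy_j\big(\varphi_j-U_j(\alpha)-U_{j+1}(\beta)\big)=0.
\]
The Koszul complex of $y_1,\dots,y_c$ on $\Phi$ is exact in degree one. So there is an alternating matrix $(\varphi_{jl})$ with entries in $\Phi$ such that $\varphi_j-U_j(\alpha)-U_{j+1}(\beta)=\sum_ly_l\varphi_{jl}$ for all $j$. Reducing modulo $\Psi$ gives \ref{H}(iii).
\end{proof}

\begin{proof}[Proof of \ref{H}]
We apply Lemma \ref{ops} to a free module $\Phi=\Phi_0\oplus\Phi_1\oplus\Phi_2$. The summand $\Phi_0$ will provide the map onto $S$, and $\Phi_1$ will provide relations that truncate $\Phi_0$. The summand $\Phi_2$ will provide relations that truncate both $\Phi_1$ and $\Phi_2$. This last step is possible because each basis element contributes two relations, one from $Z_1$ and one from $Z_2$.

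\emph{Step} 1: \emph{The summand $\Phi_0$.} Let $\Phi_0=P/(u_1^2,\dots,u_{c+1}^2)$. This is a free $Q$-module, and $\Phi_0/\fn\Phi_0=S$. Let $U_a$ act on $\Phi_0$ as multiplication by $u_a$. On $\Phi_0$ these operators commute and have square zero.

Let $\fM$ be the ideal of $\Phi_0$ generated by all the variables, and set $D=c+3$. Let $\mathcal{M}$ be the set of nonzero monomials of total degree $D$ in $\Phi_0$. A nonzero monomial has degree at most $c+1$ in the $u_a$. Therefore $\mathcal{M}$ generates $\fM^D$ as a $Q$-module, and each $\mu\in\mathcal{M}$ can be written as $\mu=q_\mu\nu_\mu$, where $q_\mu$ is a quadratic monomial in the $y_j$ and $\nu_\mu$ is a monomial of degree $D-2$.

\emph{Step} 2: \emph{The summand $\Phi_1$.} Let $\Phi_1$ be the free $Q$-module with basis $\{e_\mu:\mu\in\mathcal{M}\}$, and let $t$ be its rank. By \ref{band}(ii), there are linear forms $v_{\mu,a}\in Q$ such that $\sum_jy_jv_{\mu,j}=q_\mu$ and $\sum_jy_jv_{\mu,j+1}=0$. Define
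\[
U_a(e_\mu)=v_{\mu,a}\,\nu_\mu\in\fn\Phi_0\cap\fM^{D-1}.
\]
Then $Z_1(e_\mu)=\mu$. However the $U_a$ are defined on $\Phi_2$, we therefore have
\begin{equation}\label{first}
\fn^D\Phi_0\subseteq\fM^D\subseteq\Psi.
\end{equation}
Also $U_bU_a(e_\mu)\in u_b\fM^{D-1}\subseteq\fM^D$, so $U_bU_a(\Phi_1)\subseteq\Psi$ for all $a$ and $b$.

\emph{Step} 3: \emph{The summand $\Phi_2$.} Set $m=t+2c-2$ and $w=t+m+c-1$, so that $w+c-1=2m$. Let $\Phi_2$ be the free $Q$-module with basis $f_1,\dots,f_m$. Consider the matrix
\[
B=T(w,2)\colon Q^{2m}\to Q^w,
\]
with columns $b_1,\dots,b_{2m}$. By \ref{band}(i), we can choose $s\geq D$ such that $\fn^sQ^w\subseteq\im(B)$. Having fixed $s$, set
\[
A=T(t+m,s)\colon Q^w\to Q^{t+m}=\Phi_1\oplus\Phi_2.
\]

The entries of $B$ are quadratic forms. Applying \ref{band}(ii) in each coordinate, we find vectors $\xi_{i,a}\in Q^w$, for $1\leq i\leq m$ and $1\leq a\leq c+1$, such that
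\[
\sum_{j=1}^cy_j\xi_{i,j}=b_{2i-1}\qquad\text{and}\qquad\sum_{j=1}^cy_j\xi_{i,j+1}=b_{2i}.
\]
Define $U_a(f_i)=A(\xi_{i,a})$. Then $Z_1(f_i)=A(b_{2i-1})$ and $Z_2(f_i)=A(b_{2i})$. Hence $\Psi$ contains $A(\im(B))$, and the choice of $s$ gives
\begin{equation}\label{second}
\fn^s\im(A)=A(\fn^sQ^w)\subseteq\Psi.
\end{equation}

\emph{Step} 4: \emph{The hypothesis of Lemma \ref{ops}.} It remains to check it on $\Phi_2$. The entries of $A$ lie in $\fn^s$, so $U_a(\Phi_2)\subseteq\fn^s(\Phi_1\oplus\Phi_2)$. Moreover $U_b(\Phi_1)\subseteq\Phi_0$ and $U_b(\Phi_2)\subseteq\im(A)$. Since $s\geq D$, the inclusions (\ref{first}) and (\ref{second}) yield
\[
U_bU_a(\Phi_2)\subseteq\fn^s\Phi_0+\fn^s\im(A)\subseteq\Psi\qquad\text{for all $a$ and $b$.}
\]
So Lemma \ref{ops} applies. The $P$-module $H=\Phi/\Psi$ satisfies (iii), and it is annihilated by the $u_a^2$ and the $z_i$.

\emph{Step} 5: \emph{Finite length and the map onto $S$.} By \ref{band}(i), a power of $\fn$ multiplies $\Phi_1\oplus\Phi_2$ into $\im(A)$. Together with (\ref{first}) and (\ref{second}), this shows that a power of $\fn$ annihilates $H$. Thus $H$ has finite length, and (i) holds.

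Let $\pi\colon\Phi\to\Phi_0/\fn\Phi_0=S$ be the $Q$-linear projection that is zero on $\Phi_1\oplus\Phi_2$. It vanishes on $\Psi$ because $\Psi\subseteq\fn\Phi$. The equality $\pi U_a=u_a\pi$ is clear on $\Phi_0$. On $\Phi_1\oplus\Phi_2$ both sides are zero, since $U_a(\Phi_1)\subseteq\fn\Phi_0$ and $U_a(\Phi_2)\subseteq\Phi_1\oplus\Phi_2$. Hence $\pi$ induces a surjective $P$-linear map $H\to S$, which proves (ii).
\end{proof}

\end{document}
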